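\RequirePackage{amsmath,amssymb}
\documentclass{llncs}

\usepackage{tikz}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}
\newenvironment{cproof}{\par\textit{Proof.}\space}{\hfill $\diamondsuit$\par\medskip}
\newcommand{\R}{\mathbb{R}}

\title{On Planar Graphs as Intersection Graphs of Segments in Four Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 1991, West proposed a geometric strengthening of the Four Color Theorem: every planar graph should be the intersection graph of segments in four directions, with parallel segments disjoint. Gon\c{c}alves found a counterexample. We show that the only obstacle lies in the induced 4-cycles. Color a planar graph properly with any four directions. If no induced 4-cycle carries these directions in their cyclic order, then the graph has a segment representation in which every vertex has the direction given by its color. It follows that West's conjecture holds for all planar graphs without a separating induced 4-cycle, and in particular for all 5-connected planar graphs, a case which is still strong enough to imply the Four Color Theorem. We also show that the conjecture fails for general planar graphs even when parallel segments may overlap.
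\end{abstract}


\section{Introduction}

Scheinerman \cite{scheinerman} conjectured that every planar graph has a \textit{segment representation}, i.e. a family of line segments in the plane, one for each vertex, in which two segments meet exactly when the two vertices are adjacent. This was proved by Chalopin and Gon\c{c}alves \cite{chalopin}, and again by Gon\c{c}alves, Isenmann and Pennarun \cite{gip}. Neither proof controls the directions of the segments. Following \cite{km}, a graph is \textit{$k$-DIR} if it has a segment representation with at most $k$ directions, and \textit{PURE-$k$-DIR} if, in addition, parallel segments are disjoint. The directions in a PURE-$k$-DIR representation form a proper $k$-coloring.

Segments in two directions are paths without bends on a grid. Their intersection graphs are the $B_0$-VPG graphs of Asinowski et al.~\cite{asinowski}, and their contact graphs are the $B_0$-CPG graphs of Deniz, Galby, Munaro and Ries \cite{deniz}, who asked which planar graphs arise from contacts of grid paths. Here we study the corresponding question for intersections of paths without bends, on a grid with four directions.

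It has long been asked whether the colors of a planar graph can be turned into directions. Bipartite planar graphs are PURE-2-DIR \cite{fop,hartman} and triangle-free planar graphs are contact graphs of segments in three directions \cite{castro}. Gon\c{c}alves \cite{gon3} proved that 3-colorable planar graphs are PURE-3-DIR, which was a second conjecture of Scheinerman. For four colors, West \cite{west} conjectured that all planar graphs are PURE-4-DIR, and Gon\c{c}alves \cite{gon4} disproved this. The closest positive result is due to de Fraysseix and Ossona de Mendez \cite{fo}. They showed that a 4-colored planar graph in which no induced 4-cycle uses all four colors has a segment representation, with no bound on the number of directions.

We identify the part of West's conjecture that survives. Call a proper coloring by four directions \textit{admissible} if no induced 4-cycle carries the four directions in their cyclic order. Our main result is that \emph{every admissible coloring of a planar graph is realized by a segment representation} (Theorem~\ref{thm:main}). Admissibility is also necessary if the induced 4-cycles are to bound convex quadrilaterals. The theorem contains the result of \cite{gon3}, and it gives the result of \cite{fo} under a weaker hypothesis and with only four directions. Together with the Four Color Theorem, it proves West's conjecture for all planar graphs without a separating induced 4-cycle, and so for all 5-connected planar graphs (Theorem~\ref{thm:west}). On the negative side, the counterexample of \cite{gon4} concerns disjoint parallel segments, and we show that some planar graphs are not even 4-DIR (Theorem~\ref{thm:overlap}).

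We take from \cite{gon3}, which builds on an approach of Felsner \cite{felsner}, the idea of solving a linear system to obtain a tiling by triangles and then perturbing the tiling. Such systems go back to Tutte \cite{tutte}. With three directions the faces that collapse to points form a checkerboard pattern. With four they do not, and large parts of the graph may also collapse by accident. We determine all possible collapses by counting angles (see Section~\ref{sec:structure}), and undo them by an induction based on a dimension count (see Section~\ref{sec:segments}). The theorems are derived in Section~\ref{sec:planar}.


\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple unless stated otherwise. A \textit{4-hole} is an induced cycle of length 4. A \textit{triangulation} is a plane graph all of whose faces are triangles.

A \textit{direction} is an element of $\R/\pi\mathbb{Z}$. We fix an arbitrary set $\Theta$ of four directions. A \textit{coloring} of $G=(V,E)$ is a map $\theta\colon V\to\Theta$ with $\theta(u)\neq\theta(v)$ for all $uv\in E$. A segment representation \textit{follows} $\theta$ if the segment of each vertex $v$ has direction $\theta(v)$.

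For $uv\in E$, let $\angle(u,v)\in(0,\pi)$ be the counterclockwise angle from $\theta(u)$ to $\theta(v)$, so that $\angle(u,v)+\angle(v,u)=\pi$. The \textit{winding} of a closed walk $C=v_1\ldots v_m$ is the positive integer
\[w(C)=\frac1\pi\sum_{i=1}^m\angle(v_i,v_{i+1}),\qquad\text{where } v_{m+1}=v_1.\]
The reverse walk has winding $m-w(C)$. A closed walk of winding 1 repeats no color, so it has at most four vertices, all distinct. A 4-cycle is \textit{monotone} if one of its two orientations has winding 1. A coloring is \textit{admissible} if no 4-hole is monotone.

\begin{observation}
\label{obs:reflex}
If the sides of a simple polygon, in counterclockwise order, have the directions of the vertices of a cycle $C$, then the polygon has $w(C)-2$ reflex corners.
\end{observation}

This holds because the turning angles add up to $2\pi$, and the turning angle from side $u$ to side $v$ is $\angle(u,v)$ at a convex corner and $\angle(u,v)-\pi$ at a reflex one. In a representation following $\theta$, the segments of a 4-hole bound a simple quadrilateral. This quadrilateral is therefore convex if and only if the 4-hole is not monotone.

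Fix a normal vector $n_v$ to $\theta(v)$ for each vertex $v$. A vector $h\in\R^V$ defines the lines $\ell_v(h)=\{a\in\R^2 : \langle a,n_v\rangle=h_v\}$. For $uv\in E$, the intersection point $p_{uv}(h)$ of $\ell_u(h)$ and $\ell_v(h)$ depends linearly on $h$. We call $h$ \textit{trivial} if all its lines have a common point. If $E\neq\emptyset$, the trivial vectors form a subspace of dimension 2, and adding one of them to $h$ translates the picture.

For an oriented triangle $f=uvx$ of $G$, let $\Delta_f(h)$ be the oriented triangle with corners $p_{xu}(h),p_{uv}(h),p_{vx}(h)$. As $h$ varies, these triangles are homothetic, with a ratio that is linear in $h$ and may be zero or negative. By Observation~\ref{obs:reflex}, there is thus a linear form $\lambda_f$ in $h_u,h_v,h_x$ such that the signed area of $\Delta_f(h)$ is $\lambda_f(h)^2$ if $w(f)=2$, and $-\lambda_f(h)^2$ if $w(f)=1$. The triangle $\Delta_f(h)$ is a single point exactly when $\lambda_f(h)=0$.

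Suppose that $G$ has no isolated vertex, and let $s_v(h)\subseteq\ell_v(h)$ be the convex hull of the points $p_{uv}(h)$ with $uv\in E$. The segments $s_u(h)$ and $s_v(h)$ of adjacent vertices always meet, so our task is to separate the nonadjacent ones. For the induction, we need to prolong some segments to infinity. A \textit{tail} for $v$ is a set $c_v$ which is either $\{0\}$, or a half-line from the origin with direction $\theta(v)$, or the line through the origin with that direction. Given a tail for each vertex, put
\[S_v(h)=s_v(h)+c_v,\]
and call $h$ \textit{good} if $S_u(h)\cap S_v(h)=\emptyset$ for all distinct nonadjacent $u,v$. If $K$ is a subgraph with its own tails, then $h|_K$ is the restriction of $h$ to $V(K)$, and $S_v^K(h)$ is the set defined as above from $K$ and $h|_K$.

An \textit{open cone} is an open set of vectors that is invariant under positive scaling and under adding trivial vectors.

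\begin{observation}
\label{obs:open}
Let $s,s'$ be segments or points and let $c,c'$ be tails. If $s+c$ and $s'+c'$ are disjoint, they remain so when $s$ and $s'$ are slightly perturbed. In particular, the good vectors form an open cone.
\end{observation}

To see this, note that disjointness means that the compact set $s-s'$ misses the fixed closed set $c'-c$. The same argument applies when $c$ or $c'$ is a half-line of any direction.


\section{Structural Properties of Triangle Tilings}
\label{sec:structure}

In this section and the next, $T$ is a triangulation with an admissible coloring $\theta$.

A \textit{disc} $D$ consists of a cycle $\partial D$ and everything drawn inside it, either in $T$ or in the mirror image of $T$ (with the same coloring). The \textit{faces} of $D$ are its bounded faces. We orient them and $\partial D$ counterclockwise. The \textit{winding} of $D$ is $w(\partial D)$. A face is \textit{positive} if it has winding 2, and \textit{negative} if it has winding 1. Mirroring exchanges positive and negative faces. Likewise, a disc bounded by a triangle has winding 2 after mirroring it if necessary. A disc is \textit{induced} if it is an induced subgraph of $T$, as is always the case when $\partial D$ is a triangle. Let
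\[L(D)=\{h\in\R^{V(D)} : \lambda_f(h)=0 \text{ for every negative face $f$ of $D$}\}.\]

Take the faces $f$ of $D$ around a vertex $v$ in clockwise order. The oriented sides that the triangles $\Delta_f(h)$ have on $\ell_v(h)$ follow one another and form the \textit{walk of $v$}. This walk is closed if $v$ is an inner vertex. If $u,v,x$ are consecutive on $\partial D$, it leads from $p_{uv}(h)$ to $p_{vx}(h)$.

\begin{lemma}
\label{lem:independent}
For any disc $D$, the forms $\lambda_f$ of the negative faces are linearly independent, and $\dim L(D)=w(\partial D)+1$. If $\partial D$ is a triangle of winding 2 and $z\in L(D)$ is nontrivial, then $\Delta_{\partial D}(z)$ is not a point.
\end{lemma}

\begin{proof}
Let $D$ have $n$ vertices, $b$ boundary edges, $m$ inner edges and $F$ faces, $N$ of which are negative. Summing the windings of the faces gives $2F-N=w(\partial D)+m$. Since $3F=2m+b$ and $F=2n-b-2$, we get $N=n-1-w(\partial D)$. The value of $\dim L(D)$ will thus follow from independence.

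Suppose that $\partial D$ is a triangle of winding 2. Since each walk stays on a line, the signed areas of the triangles $\Delta_f(h)$ add up to that of $\Delta_{\partial D}(h)$. Hence
\[\lambda_{\partial D}(h)^2+\sum_{f\text{ negative}}\lambda_f(h)^2=\sum_{f\text{ positive}}\lambda_f(h)^2 .\]
If all terms on one side vanish, then every $\Delta_f(h)$ is a point, and so $h$ is trivial. This proves the last statement. Moreover, each side consists of $n-2$ forms whose common kernel has dimension 2, so the forms on each side are independent. Applying this to $T$ itself shows independence for the negative faces of $T$ and for those of its mirror image, and hence for those of every disc. \qed
\end{proof}

We shall use three types of subgraphs with tails (see Fig.~\ref{fig:types}). In each of them, the inner vertices have tail $\{0\}$.
\begin{itemize}
\item A \textit{pinwheel} is an induced disc of winding 2 whose boundary vertices $v_1,\ldots,v_b$ have half-lines as tails, where $c_{v_{i+1}}$ is $c_{v_i}$ rotated counterclockwise by $\angle(v_i,v_{i+1})$. Such tails exist because these angles add up to $2\pi$.
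\item A \textit{fan} is an induced disc of winding 1, or a single edge whose two ends count as boundary vertices. One boundary vertex, the \textit{base}, has a line as its tail. The others have half-lines, all pointing to the same side of this line.
\item A \textit{double fan} is an induced subgraph made of two fans which have the same base, share no other vertex, and point to opposite sides.
\end{itemize}
The definition of $L(\cdot)$ extends verbatim to edges and double fans.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.8,thick,>=stealth]
\foreach \a in {0,45,135,180,270} \draw[<-] (0,0)--(\a:1.1);
\node at (0,-1.5) {\small Pinwheel};
\begin{scope}[xshift=4cm]
\draw (-1.2,0)--(1.2,0);
\foreach \a in {45,90,135} \draw[<-] (0,0)--(\a:1.1);
\node at (0,-1.5) {\small Fan};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (-1.2,0)--(1.2,0);
\foreach \a in {45,135,270} \draw[<-] (0,0)--(\a:1.1);
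\node at (0,-1.5) {\small Double fan};
\end{scope}
\end{tikzpicture}
\caption{The three types, drawn for a trivial vector. All inner vertices lie at the center.}
\label{fig:types}
\end{figure}

Let $D$ be a pinwheel with boundary $v_1\ldots v_b$ and let $z\in L(D)$ be nontrivial. The \textit{tiles} are the triangles $\Delta_f(z)$ that are not points, together with the $b$ \textit{wedges} $p_{v_iv_{i+1}}(z)+c_{v_i}+c_{v_{i+1}}$. Let $P$ be the set of all points $p_{uv}(z)$. For $p\in P$, let $D_p$ be the subgraph formed by the edges $uv$ with $p_{uv}(z)=p$. We give each vertex $v$ of $D_p$ the tail generated by $S_v(z)-p$, which is what $S_v(z)$ looks like near $p$.

\begin{lemma}
\label{lem:structure}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The tiles have disjoint interiors and cover the plane.
\item[(b)] Each $D_p$ is a pinwheel, a fan or a double fan, with fewer faces than $D$.
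\item[(c)] If $u\neq v$ and $p\in S_u(z)\cap S_v(z)$, then $p\in P$ and $u,v\in V(D_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $z$ from the notation. Extend the walk of each boundary vertex by the sides of its two wedges, so that it comes from infinity and returns there along the tail. The walk of any vertex $v$ now has image $S_v$. Since only positive faces give tiles, every tile lies to the left of each of its sides.

Each walk passes a generic point of its line equally often in both senses. Hence the number of tiles containing a generic point of the plane does not change when this point crosses a line. Far away in a direction interior to a wedge, the number is 1. This proves (a).

Let $t$ be the number of triangular tiles. As $z$ is nontrivial, $t\geq1$. Form a plane multigraph $H$ from $\partial D$ and the boundaries of the $t$ corresponding faces, replacing any edge taken twice by two parallel edges bounding a digon. Then $H$ has $3t+b$ edges. Let $n'$ and $k$ be its numbers of vertices and components. The bounded faces of $H$ other than the $t$ triangles are called \textit{cells}. By Euler's formula there are $2t+b-n'+k$ cells.

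A cell is either a digon or a union of faces of $D$, connected through edges, whose triangles are points. So all edges $uv$ inside a cell or on its boundary have the same point $p_{uv}=p$, and we say that the cell \textit{lies at} $p$. Every edge of $D$ belongs to a cell in this way. Therefore $D_p$ is the union of the cells lying at $p$.

Let $\gamma$ be a boundary walk of a cell lying at $p$, traversed with the cell on the left. Each edge $uv$ of $\gamma$ has a tile on its right, which is a wedge if the edge is on the outer face. This tile has a corner at $p$, which sweeps counterclockwise the angle $\angle(u,v)$ from its side on $\ell_u$ to its side on $\ell_v$. Each visit of $\gamma$ to a vertex $v$ corresponds to a place where the walk of $v$ passes from one tile to the next. Call the visit a \textit{turn} if the walk of $v$ reverses there, and \textit{straight} otherwise. The two sides involved leave $p$ along the same half-line at a turn, and along opposite half-lines at a straight visit. Let $\sigma(\gamma)$ be the number of straight visits of $\gamma$. Following the corners once around $\gamma$, we return to the initial half-line after a rotation by $\pi(w(\gamma)+\sigma(\gamma))$. Thus
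\begin{equation}
\label{eq:local}
w(\gamma)+\sigma(\gamma)\geq2 .
\end{equation}

We now sum over all boundary walks of all cells. The angles of the tiles add up to $(t+2)\pi$, so $\sum w(\gamma)=t+2$. There are $3t+b$ visits in total. Each vertex of $\partial D$ has at least one turn, and each other vertex of $H$ has at least two. Hence
\begin{align*}
2(2t+b-n'+k)&\leq\sum_\gamma\big(w(\gamma)+\sigma(\gamma)\big)\\
&\leq (t+2)+(3t+b)-(2n'-b)=2(2t+b-n'+1).
\end{align*}
Equality must hold throughout. So $H$ is connected, every cell has a single boundary walk, and (\ref{eq:local}) is always an equality. Moreover, the vertices of $\partial D$ have exactly one turn and the other vertices of $H$ exactly two. Thus the walk of a vertex $v$ of $H$ traverses $S_v$ once in each sense and turns once at each endpoint. In particular, the tiles of $v$ line $S_v$ on both sides. Two such sets $S_u$ and $S_v$ cannot overlap in a segment, by (a) and because the sides of a tile have distinct directions.

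There are two possibilities for a cell lying at $p$. If $(w,\sigma)=(2,0)$, all visits are turns at $p$, so no vertex is visited twice. The cell is then a disc of winding 2, and its corners fill a neighborhood of $p$. If $(w,\sigma)=(1,1)$, the visited vertices have distinct colors, so the cell is an edge or a disc of winding 1. Let $u$ be the vertex of the straight visit. Then $p$ is interior to $S_u$, and near $p$ the corners fill one side of $\ell_u$. In both cases the inner vertices $v$ of the cell have $S_v=\{p\}$. The tails are those of a pinwheel in the first case, and those of a fan with base $u$ in the second.

Distinct cells at $p$ use distinct tiles. By (a), either there is one cell at $p$, or there are two cells of the second kind filling opposite sides of a line. In the latter case the two bases overlap, so they are the same vertex. No other vertex is in both cells, as it would turn twice at $p$. If $u,v\in V(D_p)$ are adjacent, both lines contain $p$, so $p_{uv}=p$. Hence $D_p$ is induced, and so is each of its cells. Since $t\geq1$, this proves (b).

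Finally, suppose that $p\in S_v$ and that $v$ belongs to no cell lying at $p$. Then $v$ is a vertex of $H$, and $p$ is interior to the sides on $\ell_v$ of two tiles of $v$. These two tiles cover a neighborhood of $p$, so no other tile contains $p$, and no cell lies at $p$. Any vertex $u$ with $p\in S_u$ is then in the same situation, with the same two sides, and so $u=v$. This proves (c). \qed
\end{proof}


\section{From Tilings to Segments}
\label{sec:segments}

By Lemma~\ref{lem:structure}, all unwanted intersections of a tiling occur within the subgraphs $D_p$. We first show that if they can be removed from each $D_p$ separately, then they can be removed everywhere at once. The difficulty is that the negative faces leave one parameter uncontrolled at each pinwheel and each double fan.

\begin{lemma}
\label{lem:glue}
Let $D$ be a pinwheel and let $z\in L(D)$ be nontrivial. Suppose that:
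\begin{enumerate}
\item[(i)] whenever $D_p$ is a pinwheel, every nontrivial vector of $L(D_p)$ is a limit of good vectors of $D_p$;
\item[(ii)] for every fan $K$ which is some $D_p$ or half of a double fan $D_p$, we are given a nonempty open cone $C_K$ of good vectors of $K$.
\end{enumerate}
Then there is a vector $g$ with $g|_K\in C_K$ for all these fans $K$, such that for all sufficiently small $\varepsilon>0$ the vector $z+\varepsilon g$ is good and
\begin{equation}
\label{eq:inside}
S_v(z+\varepsilon g)\subseteq p+\varepsilon S_v^{D_p}(g)\qquad\text{for all } p\in P \text{ and } v\in V(D_p).
\end{equation}
\end{lemma}

\begin{proof}
Write $g|_p$ for $g|_{D_p}$. Let $C_p$ be the open cone of good vectors of $D_p$ whose restriction to each of its fans $K$ in (ii), if any, lies in $C_K$. Call $p$ \textit{critical} if $D_p$ is a pinwheel or a double fan.

\begin{Claim}
\label{cl:local}
If $p$ is critical, then $\dim L(D_p)=3$ and every nontrivial vector of $L(D_p)$ lies in the closure of $C_p$.
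\end{Claim}

\begin{cproof}
For a pinwheel, this follows from Lemma~\ref{lem:independent} and (i). Let $D_p$ consist of two fans $K,K'$ with base $u$. By Lemma~\ref{lem:independent}, $L(K)$ and $L(K')$ contain only trivial vectors. So a vector $y\in L(D_p)$ amounts to a line $\ell_u$ and two points $a,a'$ on it, through which pass all lines of $K$ and of $K'$ respectively. This gives dimension 3.

If $y$ is nontrivial then $a\neq a'$. Since the fans point to opposite sides, the sets of $K-u$ are then disjoint from those of $K'-u$. Choose vectors in $C_K$ and $C_{K'}$, translated so that their $u$-coordinates are 0, and let $y'$ be their common extension. By Observation~\ref{obs:open}, $y+\delta y'\in C_p$ for all small $\delta>0$.
\end{cproof}

\begin{Claim}
\label{cl:open}
For every nonempty set $X$ of critical points, there is a vector $g$ such that $g|_p\in L(D_p)$ for all $p\in X$, and $g|_p$ is nontrivial for some $p\in X$.
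\end{Claim}

\begin{cproof}
Define a graph $\Gamma$ on $X$ by joining, along each $S_v(z)$, the consecutive points of $X$. By Lemma~\ref{lem:structure}(b) and (c), no point is interior to two of the sets $S_v(z)$, so $\Gamma$ is a plane straight-line graph. Also, $v$ belongs to $D_p$ for every $p\in X\cap S_v(z)$. A family $(g_p)\in\prod_{p\in X}L(D_p)$ therefore comes from a single vector $g$ if and only if $g_p$ and $g_q$ have the same $v$-coordinate for every edge $pq$ of $\Gamma$ lying on $S_v(z)$. Such families form a space $A$ of dimension at least $3|X|-|E(\Gamma)|$.

If $X$ lies on a line, take an extreme point $p$ of $X$. It is incident with at most one edge. We can translate a nontrivial $g_p\in L(D_p)$ so that the coordinate corresponding to this edge vanishes, and take $g_q=0$ for $q\neq p$.

Otherwise, suppose that all families in $A$ consist of trivial vectors. Identify $g_p$ with the common point $a_p$ of its lines. The condition for an edge $pq$ then says that $a_p-a_q$ is a multiple of $p-q$. Extend $\Gamma$ to a straight-line triangulation of the convex hull of $X$ with vertex set $X$, and impose the same condition for each new edge. There are at most $3|X|-6-|E(\Gamma)|$ new edges, so a space of dimension at least 6 remains. On each triangle, however, the conditions force $a_p=a+\mu p$ for some $a\in\R^2$ and $\mu\in\R$. Triangles sharing an edge have the same $a$ and $\mu$. So the dimension is at most 3, a contradiction.
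\end{cproof}

\begin{Claim}
\label{cl:all}
There is a vector $g$ with $g|_p\in C_p$ for all $p\in P$.
\end{Claim}

\begin{cproof}
Consider pairs $(X,g)$, where $X$ is a set of critical points, $g|_p\in L(D_p)$ for $p\in X$, and $g|_p\in C_p$ for $p\notin X$. The subgraphs $D_p$ share no face, so by Lemma~\ref{lem:independent} we may prescribe the values $\lambda_f(g)$ freely on all their negative faces. On a fan, these values determine $g$ up to a trivial vector. Hence there is a pair in which $X$ is the set of all critical points.

Choose a pair with $X$ minimal and suppose that $X\neq\emptyset$. After adding to $g$ a small multiple of the vector from Claim~\ref{cl:open}, we may assume that $g|_p$ is nontrivial for some $p\in X$. Let
\[U=\{g' : g'|_q\in L(D_q)\text{ for all } q\in X\setminus\{p\}\}.\]
The restriction map $U\to\R^{V(D_p)}$ is surjective. Indeed, its image contains $g|_p$ and the trivial vectors, which together span $L(D_p)$, and the forms of the negative faces of $D_p$ take arbitrary values on $U$. A surjective linear map is open. By Claim~\ref{cl:local}, there are thus vectors $g'\in U$ arbitrarily close to $g$ with $g'|_p\in C_p$. As the cones $C_q$ are open, $(X\setminus\{p\},g')$ is again a pair, contrary to minimality.
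\end{cproof}

Let $g$ be as in Claim~\ref{cl:all} and put $h=z+\varepsilon g$. For an edge $uv$ of $D_p$ we have $p_{uv}(h)=p+\varepsilon p_{uv}(g)$. This gives (\ref{eq:inside}) if $v$ is an inner vertex of $D_p$, and (\ref{eq:inside}) is clear if $v$ is a base. In the remaining case, $p$ is an endpoint of $S_v(z)$. For each edge $uv$ outside $D_p$, the point $p_{uv}(z)$ lies at positive distance from $p$ along the tail of $v$ in $D_p$. If $v\in\partial D$, this tail is also its tail in $D$. So (\ref{eq:inside}) holds for small $\varepsilon$.

Let $u$ and $v$ be nonadjacent. If $S_u(z)$ and $S_v(z)$ are disjoint, then so are $S_u(h)$ and $S_v(h)$ for small $\varepsilon$. Otherwise $u$ and $v$ lie in a common $D_p$ by Lemma~\ref{lem:structure}(c), and disjointness follows from (\ref{eq:inside}) and $g|_p\in C_p$. \qed
\end{proof}

It remains to supply good vectors for the fans. A fan may consist of two filled triangles sharing an edge, and we must keep room for the second while drawing the first. Let $D$ be a disc bounded by a triangle $xyr$, with the edge $xy$ distinguished, and let $\rho$ be a half-line from the origin. Call $h$ \textit{$\rho$-good} if
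\begin{itemize}
\item $h$ is good when $x,y,r$ have lines as tails and the inner vertices have $\{0\}$, and
\item the half-line $p_{xy}(h)+\rho$ meets no segment $s_v(h)$ of an inner vertex $v$.
\end{itemize}
This notion is unaffected by mirroring $D$. The \textit{quadrants} are the four open regions cut out by $\ell_x$ and $\ell_y$. We identify them, by translation, for different vectors $h$.

\begin{proposition}
\label{prop:induction}
\begin{enumerate}
\item[(A)] If $D$ is a pinwheel, every nontrivial $z\in L(D)$ is a limit of good vectors.
\item[(B)] Let $D$ be a disc of winding 2 bounded by a triangle $xyr$, and let $z\in L(D)$ be nontrivial. If $\rho$ points into a quadrant other than that of $\Delta_{\partial D}(z)$, then $z$ is a limit of $\rho$-good vectors.
\item[(C)] Every fan has a good vector.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of faces, proving the three statements in order. A fan without faces is an edge, for which every vector is good.

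\smallskip
(A) By Lemma~\ref{lem:structure}(b) and induction, Lemma~\ref{lem:glue} applies, with $C_K$ the cone of all good vectors of $K$.

\smallskip
(B) Make $D$ a pinwheel and put $\Delta=\Delta_{\partial D}(z)$, which is not a point by Lemma~\ref{lem:independent}. The three wedges are exterior angles of $\Delta$ and tile its complement. So the triangular tiles lie in $\Delta$. Every point of $P$ is a corner of a tile, and hence all segments $s_v(z)$ lie in $\Delta$.

Consider the corner $p=p_{xy}(z)$. It is interior to a side of one of the wedges, so the tile corners at $p$ do not fill a neighborhood of $p$. Thus $K=D_p$ is a fan. A boundary vertex $q\notin\{x,y\}$ of $K$ has a segment leaving $p$ into the quadrant $Q$ of $\Delta$. Its direction differs from those of $x$, $y$ and $r$, so it is the fourth direction. As the boundary of a fan repeats no color, $K$ is either the edge $xy$ or a disc bounded by a triangle $xyq$.

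Let $C_K$ consist of the vectors $g$ that are good for $K$ even when both $x$ and $y$ have lines as tails, and for which $p_{xy}(g)+\rho$ misses $S_v^K(g)$ for all $v\notin\{x,y\}$. This is an open cone, and we show that it is nonempty. This is clear if $K$ is an edge. Otherwise, let $K^*$ be the mirror image of $K$, which has winding 2, and take a nontrivial $z'\in L(K^*)$. The direction of $q$ points into $Q$, so the triangle $\Delta_{\partial K^*}(z')$ lies in a quadrant $Q'$ adjacent to $Q$. Replacing $z'$ by $-z'$ moves it to the other quadrant adjacent to $Q$. We may therefore assume that $\rho$ does not point into $Q'$. The half-line $S_q^K(z')$ consists of a side of this triangle and its prolongation into $Q$, so it misses $p_{xy}(z')+\rho$. By induction, (B) gives $\rho$-good vectors arbitrarily close to $z'$. Those close enough lie in $C_K$.

Define cones in the same way at the two other corners of $\Delta$, omitting the condition on $\rho$. For every other fan take all good vectors, which exist by induction. Let $g$ be given by Lemma~\ref{lem:glue}, and let $h=z+\varepsilon g$ with $\varepsilon$ small.

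Since $h$ is good for the pinwheel $D$, only four half-lines remain to be checked: $p_{xy}(h)+\rho$, and the three half-lines that complete $S_x(h),S_y(h),S_r(h)$ to lines. For $\varepsilon=0$, each of them meets $\Delta$ only in a corner. Let $v$ be an inner vertex. If $s_v(z)$ misses this corner, then $s_v(h)$ misses the half-line by Observation~\ref{obs:open}. Otherwise $v$ belongs to the fan at this corner, and a forbidden intersection is excluded by (\ref{eq:inside}) and the choice of the cone. Hence $h$ is $\rho$-good.

\smallskip
(C) Let $K$ be a fan. Its boundary has at most four vertices. If it is a triangle, apply (B) to the mirror image of $K$. Suppose that it is a 4-cycle. This cycle is monotone, so it has a chord because $\theta$ is admissible. The chord lies in $K$ because $K$ is induced. Write the cycle as $xryq$, where $xy$ is the chord and $r$ is not the base. Then $K$ is the union of two discs $K_r$ and $K_q$, bounded by the triangles $xyr$ and $xyq$. Mirror them if necessary so that they have winding 2.

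Let $\rho=c_r$. As the cycle is monotone, the directions of $x$ and $y$ separate those of $r$ and $q$. So for a nontrivial $z\in L(K_q)$, the triangle $\Delta_{\partial K_q}(z)$ lies in the quadrant of $\rho$ or in the opposite one. Replacing $z$ by $-z$ if necessary, we may assume the latter. Then $\ell_q(z)$ misses $p_{xy}(z)+\rho$. By (B), $K_q$ has a $\rho$-good vector $h$ for which $\ell_q(h)$ also misses $p_{xy}(h)+\rho$. Again by (B), $K_r$ has a vector $h'$ that is good when $x,y,r$ have lines as tails.

Translate both vectors so that $p_{xy}$ is the origin, and consider the common extension of $h$ and $\delta h'$ to $K$, for $\delta>0$. Nonadjacent vertices within $K_q$, or within $K_r$, have disjoint sets. For $\delta=0$, the sets of the vertices of $K_r-\{x,y\}$ lie in $\rho$, while those of $K_q-\{x,y\}$ miss $\rho$. By Observation~\ref{obs:open}, the extension is good for small $\delta>0$. \qed
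\end{proof}


\section{Planar Graphs in Four Directions}
\label{sec:planar}

We first reduce arbitrary planar graphs to triangulations.

\begin{lemma}
\label{lem:extend}
Every planar graph $G$ with an admissible coloring is an induced subgraph of a triangulation with an admissible coloring extending that of $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is a plane graph with at least three vertices. Make it 2-connected by adding, inside faces, paths of length 4 with new inner vertices and distinct ends. This creates no 4-cycle, and the coloring extends greedily.

In each face $x_1\ldots x_m$ with $m\geq4$, draw a cycle $a_1b_1\ldots a_mb_m$, and inside this cycle a wheel with rim $d_1\ldots d_m$. Add the edges $x_ia_i$ and $b_id_i$. Color the wheel properly. Then color the vertices $a_i$ and $b_i$ greedily, which is possible as they have degree 3. Every cycle through some $a_i$ or $b_i$ has length at least 5. So the only possible new 4-hole is the rim, which misses the color of the hub and is not monotone.

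All faces are now triangles or induced 5-cycles. In each face $u_1\ldots u_5$, draw a wheel with rim $y_1\ldots y_5$ and join $y_i$ to $u_i$ and $u_{i+1}$. Up to symmetry and renaming of the colors, $(u_1,\ldots,u_5)$ is colored $(1,2,1,2,3)$ or $(1,2,1,3,4)$. In the first case, color the rim $(3,4,3,1,4)$ and the hub 2. In the second, color the rim $(4,3,4,2,3)$ and the hub 1. The filled face is an icosahedron minus a vertex, which has no 4-hole. A 4-hole with vertices both inside and outside the 5-cycle would contain an inside vertex adjacent to two nonadjacent vertices $u_i$, and there is none. So no 4-hole is created. \qed
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\theta$ be a proper coloring of a planar graph $G$ by any four directions. If no 4-hole is monotone, then $G$ has a segment representation following $\theta$. Moreover, this condition is necessary and sufficient for the existence of such a representation in which every 4-hole bounds a convex quadrilateral.
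\end{theorem}

\begin{proof}
Extend $G$ to a triangulation $T$ by Lemma~\ref{lem:extend}. After mirroring it if necessary, $T$ is a disc of winding 2, which we make a pinwheel. By Lemma~\ref{lem:independent}, $L(T)$ contains a nontrivial vector. By Proposition~\ref{prop:induction}(A), there is a good vector $h$. The segments $s_v(h)$ with $v\in V(G)$ represent $G$. If one of them is a point, we lengthen it slightly along its line. The second statement now follows from Observation~\ref{obs:reflex}. \qed
\end{proof}

\textit{Remark.} Let $\Theta$ consist of the horizontal, the vertical and the two diagonal directions, and choose integral normal vectors. Since the good vectors form an open set, $h$ may be taken rational. After scaling, the segments are paths without bends on the square grid with diagonals, and they meet only at grid-points.

\medskip
Every coloring with three colors is admissible, so Theorem~\ref{thm:main} contains the theorem of \cite{gon3}. Every coloring of a graph without 4-holes is admissible as well.

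\begin{corollary}
If a planar graph has no 4-hole, then each of its proper colorings by four directions is followed by a segment representation.
\end{corollary}

So far we have not used the Four Color Theorem, which states that every planar graph has a proper 4-coloring \cite{appel,rsst}. With it, we obtain the following case of West's conjecture.

\begin{theorem}
\label{thm:west}
Let $G$ be a plane graph in which every 4-hole bounds a face or lies in the neighborhood of a vertex. Then $G$ is PURE-4-DIR, for any choice of the four directions. In particular, every planar graph with no separating 4-hole, and thus every 5-connected planar graph, is PURE-4-DIR.
\end{theorem}

\begin{proof}
In each face bounded by a 4-hole, add a vertex adjacent to its four vertices. Color the resulting planar graph with the four directions. Every 4-hole of $G$ now lies in the neighborhood of a vertex, so it uses at most three colors. The coloring of $G$ is therefore admissible and Theorem~\ref{thm:main} applies. Finally, a 4-hole that does not bound a face has vertices on both sides, so its removal disconnects $G$. \qed
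\end{proof}

\textit{Remark.} Four directions are needed for 5-connected planar graphs, as the icosahedron is not 3-colorable. Birkhoff \cite{birkhoff} showed that a triangulation which is a smallest counterexample to the Four Color Theorem would be 5-connected. Hence the 5-connected case of West's conjecture implies the Four Color Theorem, and by Theorem~\ref{thm:main} it is a geometric reformulation of it.

\medskip
Some hypothesis is necessary in Theorem~\ref{thm:west}, since Gon\c{c}alves \cite{gon4} constructed a planar graph that is not PURE-4-DIR. One might hope to avoid it by allowing parallel segments to overlap. We show that this does not help.

\begin{theorem}
\label{thm:overlap}
For every planar graph $G$ there is a planar graph $G'$ such that, for all $k$, if $G'$ is $k$-DIR then $G$ is PURE-$k$-DIR. In particular, there is a planar graph which is not 4-DIR.
\end{theorem}

\begin{proof}
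For each edge $uv$ of $G$, add three disjoint triangles $a_ib_id_i$ ($i=1,2,3$) and the edges $ua_i$, $vb_i$, $ud_i$, $vd_i$. Each triangle forms a wheel with $u$ and $v$. Gluing planar graphs along an edge preserves planarity, so the resulting graph $G'$ is planar. Consider a segment representation of $G'$, and identify each vertex with its segment. It suffices to show that $u$ and $v$ do not lie on a common line $\ell$.

Suppose that they do, and let $O=u\cap v$. Because of $a_1$ and $b_1$, neither of $u,v$ contains the other. Say that $u\setminus v$ lies to the left of $O$ and $v\setminus u$ to its right. Then $a_i\cap\ell$ lies to the left of $O$ and $b_i\cap\ell$ to its right. So $a_i$ and $b_i$ meet outside $\ell$, and with $\ell$ they bound a triangle $\Delta_i$ whose base contains $O$ in its interior.

Each $d_i$ meets $O$, as it meets both $u$ and $v$. If $d_i$ lay on $\ell$, it would contain the base of $\Delta_i$ and meet the other segments $d_j$. So the line of $d_i$ crosses the base in $O$ and leaves $\Delta_i$ at a point of $a_i\cup b_i$. Since $d_i$ meets both $a_i$ and $b_i$, it contains this point.

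Two of the triangles, say $\Delta_1$ and $\Delta_2$, lie on the same side of $\ell$. Their bases overlap and their other sides are disjoint, so we may assume that $\Delta_1\subset\Delta_2$. On its way from $O$ to $a_2\cup b_2$, the segment $d_2$ then meets $a_1\cup b_1$, a contradiction. The last statement follows by taking for $G$ the graph of \cite{gon4}. \qed
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

West's conjecture holds for 5-connected planar graphs. It fails for 3-connected ones, even with overlaps, since every planar graph is an induced subgraph of a triangulation. Our results do not settle the following questions.

\begin{enumerate}
\item Is every 4-connected planar graph PURE-4-DIR?
\item Is every planar graph PURE-5-DIR?
\item What is the complexity of deciding whether a planar graph has an admissible coloring, or whether it is PURE-4-DIR?
\end{enumerate}


\end{document}
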